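\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\ro}{\widetilde\rho}
\newcommand{\Mu}{\widetilde{M_g}^{\rm u}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Unconditional lower bounds for the second cohomology\\ of images of quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funar and Pitsch showed that if the image of the $SO(3)$ quantum representation of a mapping class group at a prime level $p\equiv3\pmod 4$ is a higher rank lattice, then its kernel needs at least as many normal generators as there are indefinite Galois conjugates. This number is exactly $(p-3)/2$. We prove that, for a set of primes of density one and every genus $g\geq p^3/8$, the bound holds with no hypothesis on the image. For every prime $p\geq5$ we obtain the unconditional bound $\lfloor\sqrt{2p-1}\rfloor-2$ in infinitely many genera. The proofs rest on a $2$-adic evaluation of Dupont--Guichardet--Wigner classes.
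\end{abstract}

\section{Introduction and statements}

Two basic questions about a quantum representation of a mapping class group are whether its image is a lattice and how many relations are needed to define that image. Funar and Pitsch \cite{FP} connected them. Each indefinite Galois conjugate of the representation gives a class in the second cohomology of the image. In a higher rank lattice these classes are linearly independent, and each of them then costs one relation. Without the lattice hypothesis, Funar and Pitsch found one nonzero class, at the levels $5$, $7$ and $9$ and in infinitely many genera.

Deroin and March\'e \cite{DM} later showed that these classes belong to a cohomological field theory and gave an algorithm to compute them. March\'e \cite{Ma} related the underlying algebras to two-bridge knots. To our knowledge, this work has not produced an unconditional lower bound that grows with the level. We prove here that, for almost all prime levels and in large genus, all the classes are independent, whether or not the image is a lattice.

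\subsection{Quantum representations}

Throughout, $p\geq5$ is a prime, $m=(p-1)/2$, and $M_g$ is the mapping class group of the closed oriented surface $\Sigma_g$ of genus $g\geq3$. To each primitive $2p$-th root of unity $A$, the construction of \cite{BHMV} attaches a Hermitian space with a projective action of $M_g$. Up to complex conjugation there are $m$ choices of $A$, determined by
\[ A^2=q_k=(-1)^ke^{i\pi k/p},\qquad 1\leq k\leq m .\]
We write $\rho^{(k)}:M_g\to PU(V_k)$ for the corresponding representations. They are Galois conjugates of the unitary representation $\rho^{(1)}$. Their common kernel $\ker\rho_p$ contains the group $M_g[p]$ generated by the $p$-th powers of all Dehn twists.

Let $\Mu$ be the universal central extension of $M_g$, and let $\ro_p:\Mu\to\prod_kSU(V_k)$ be the product of the linear lifts of the $\rho^{(k)}$. Put
\[ \Gamma_{p,g}=\ro_p(\Mu),\qquad P\Gamma_{p,g}=M_g/\ker\rho_p .\]
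The first group is a finite central extension of the second, so we identify their real cohomology. As in \cite{FP}, $s_{p,g}$ denotes the number of non-compact factors $SU(V_k)$, and $r_{p,g}$ the least number of normal generators of $\ker\ro_p$ in $\Mu$. The five-term exact sequence gives
\begin{equation}\label{five}
r_{p,g}\geq\dim H^2(\Gamma_{p,g},\R),
\end{equation}
see \cite[Proposition 2.1]{FP}. Finally, $\kappa_k\in H^2(\Gamma_{p,g},\R)$ is the pull-back of the Dupont--Guichardet--Wigner class, or Toledo class, of $PU(V_k)$.

\subsection{Main results}

By a \emph{higher rank lattice} we mean an irreducible lattice in a connected semisimple Lie group with finite center, no compact factors and real rank at least two. The main theorem of \cite{FP} says that, for $g\geq4$ and $p\equiv3\pmod4$, either $\Gamma_{p,g}$ is not isomorphic to such a lattice or $r_{p,g}\geq s_{p,g}$. Our main result establishes the second alternative outright.

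\begin{theorem}\label{main}
There is a set $\mathcal P$ of primes, of natural density one among all primes, with the following property. If $p\in\mathcal P$ and
\[ g\geq\frac{(p-1)(p-3)^2}{8}+2, \]
then $\kappa_2,\ldots,\kappa_m$ are linearly independent, and so
\[ r_{p,g}\geq\dim H^2(\Gamma_{p,g},\R)\geq s_{p,g}=\frac{p-3}{2}. \]
The set $\mathcal P$ contains every $p\geq5$ for which $2$ generates $(\Z/p)^*/\pm1$, for instance $5$, $7$, $11$, $13$, $19$, $23$ and $29$.
\end{theorem}

Membership in $\mathcal P$ is an explicit condition in a finite field (Definition \ref{good}). For all other pairs $(p,g)$ we keep the alternative, with the exact value of $s_{p,g}$ and with no congruence condition.

\begin{theorem}\label{alter}
For every prime $p\geq5$ and every $g\geq3$ we have $s_{p,g}=(p-3)/2$. If $\Gamma_{p,g}$ is isomorphic to a higher rank lattice, then $r_{p,g}\geq(p-3)/2$.
\end{theorem}

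\begin{corollary}\label{cor}
If $p\geq g+8$, then $M_g/M_g[p]$ is not isomorphic to a higher rank lattice.
\end{corollary}

Theorem \ref{alter} is the easy part of the paper. Its proof, in Section \ref{lattices}, follows the strategy of \cite{FP}, where the value of $s_{p,g}$ was anticipated in a remark. The lower bound for $s_{p,g}$ stated there equals $\frac{p+3}{2}-\lfloor\frac{p}{g-1}\rfloor$, for $p\geq2g-1$. It has a smaller slope in $p$, and for $p<3g-3$ it exceeds the true value by one.

The last result covers the primes outside $\mathcal P$ as well. At prime levels it extends \cite[Theorem 1.2]{FP}, which its authors expected to hold for every prime, and it replaces their lower bound $1$ by one that grows with $p$.

\begin{theorem}\label{all}
Let $p\geq5$ be any prime, $f$ the order of $2$ modulo $p$, and $2^\nu$ the largest power of $2$ below $p$. If $g\geq2^f$ and $g\equiv-2^\nu\pmod{2^f-1}$, then
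\[ r_{p,g}\geq\dim H^2(\Gamma_{p,g},\R)\geq\lfloor\sqrt{2p-1}\rfloor-2\geq1 .\]
\end{theorem}

To prove Theorems \ref{main} and \ref{all} we evaluate the classes $\kappa_k$ on triangle groups carried by four-holed spheres. This is done in Section \ref{eval}, by the method of \cite{DM}. The values are exponential sums whose bases are ratios of eigenvalues of a handle operator. Modulo $2$ these eigenvalues do not depend on $k$. Reduction modulo $2$ was used by March\'e \cite{Ma}, following Riley, to prove semisimplicity. The new point, in Section \ref{arith}, is a closed formula modulo $4$ which distinguishes the Galois conjugates. In Section \ref{density} we rule out coincidences between the ratios for almost all $p$, using a bound of Alrabiah and Guruswami \cite{AG} on locally correctable codes.

\begin{remark}
We do not decide whether $\Gamma_{p,g}$ is a lattice, and we have not been able to extend Theorem \ref{main} to all primes or to $g$ linear in $p$. Some condition on $g$ is to be expected. Indeed, by \eqref{upper} below, independence of the classes for a pair with $p\geq g+8$ would imply $\ker\rho_p\neq M_g[p]$.
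\end{remark}

\section{Non-compact factors and lattices}\label{lattices}

\subsection{The skein TQFT and its Hermitian form}

We recall what we need from \cite{BHMV}. Fix $k$ and write $q=q_k$. We give the even color $n-1$ the \emph{label} $n$. Thus labels run over $I=\{1,3,\ldots,p-2\}$, which is a system of representatives of $(\Z/p)^*/\pm1$. A triple of labels is \emph{admissible} if
\[ |a-b|<c<\min(a+b,\,2p-a-b). \]
For $n\in I$ put
\[ [n]=\frac{q^n-q^{-n}}{q-q^{-1}}=\frac{\sin(\pi nk/p)}{\sin(\pi k/p)},\qquad \epsilon_n=\sgn[n].\]

Let $\Sigma$ be a surface with labeled boundary and a pants decomposition. Its space $V(\Sigma)$ has an orthogonal basis indexed by the admissible labelings of the dual graph. After we drop a real factor depending only on the genus, the squared norm of a basis vector is
\begin{equation}\label{norm}
\prod_{\text{trivalent vertices}}\langle a,b,c\rangle\prod_{\text{inner edges}}[n]^{-1},
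\end{equation}
see \cite[Theorem 4.11]{BHMV}. Here $\langle a,b,c\rangle$ is a nonzero real number, symmetric in the three adjacent labels, and $\langle1,n,n\rangle=[n]$. In particular, cutting along a curve splits $V(\Sigma)$ orthogonally into the spaces of the cut surface, and the form on the summand with label $n$ is multiplied by $[n]^{-1}$. The Dehn twist along the curve acts on this summand by $q^{(n^2-1)/2}$. In genus zero these operators define a linear representation.

\subsection{Proof of Theorem \ref{alter}}

\begin{lemma}\label{count}
The space $V_k$ is indefinite exactly when $2\leq k\leq m$.
\end{lemma}
\begin{proof}
The case $k=1$ is the unitary one. For $k\geq2$ the interval $(p/k,2p/k)$ has length greater than $2$ and lies in $(0,p)$. So it contains some $c\in I$, and $[c]<0$. Let $a$ be the odd one of the two integers $(p\pm1)/2$. Then $(a,a,c)$ is admissible. Take a dual graph containing a subdivided theta graph, label its three arcs by $a,a,c$, and label all other edges by $1$. By \eqref{norm} this vector has squared norm $\langle a,a,c\rangle^2/([a]^2[c])<0$. The trivial labeling has squared norm $1$.
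\end{proof}

\begin{proposition}\label{lattice}
If a higher rank lattice $\Lambda$ maps onto $P\Gamma_{p,g}$, then $\dim H^2(\Lambda,\R)\geq m-1$.
\end{proposition}
\begin{proof}
Let $H$ be the ambient Lie group. Larsen and Wang \cite{LW} proved that $\rho^{(1)}$ has dense image in $PU(V_1)$. Hence every $\rho^{(k)}$ has Zariski dense image. By Margulis superrigidity \cite[Chapter VII]{Mar}, for $k\geq2$ the homomorphism $\Lambda\to PU(V_k)$ extends to $H$. The extension identifies $PU(V_k)$ with a simple factor of $H/Z(H)$.

Suppose that $k$ and $k'$ give the same factor. Then $\rho^{(k')}$ is projectively equivalent to $\rho^{(k)}$ or to its dual. A nonseparating twist has the $m$ distinct eigenvalues $q^{(n^2-1)/2}$. The multiplicity of the one with label $n$ is the sum of $\dim V(\Sigma_{g-1,1};c)$ over all $c$ with $(n,n,c)$ admissible. Only $c=1$ occurs for $n=1$, while both $c=1$ and $c=3$ occur for $n>1$. So the eigenvalue with label $1$ is the unique one of least multiplicity. Divide the $m$ eigenvalues by it and multiply the quotients. Since $\sum_{n\in I}n^2\equiv0\pmod p$, the fourth power of this product is $q^{-2m}=q$. It follows that $q_{k'}=q_k^{\pm1}$, that is, $k'=k$.

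Thus $\kappa_2,\ldots,\kappa_m$ come from the bounded K\"ahler classes of distinct factors, which are independent in $H^2_{cb}(H,\R)$. The restriction $H^2_{cb}(H,\R)\to H^2_b(\Lambda,\R)$ is injective by transfer. The comparison map $H^2_b(\Lambda,\R)\to H^2(\Lambda,\R)$ is injective for higher rank lattices by the theorem of Burger and Monod \cite{BM}.
\end{proof}

Theorem \ref{alter} follows from Lemma \ref{count}, Proposition \ref{lattice} and \eqref{five}.

\begin{proof}[Proof of Corollary \ref{cor}]
The group $M_g[p]$ has $\lfloor g/2\rfloor+1$ normal generators, and $H^2(M_g,\R)=\R$. The five-term sequence therefore gives
\begin{equation}\label{upper}
\dim H^2(M_g/M_g[p],\R)\leq\lfloor g/2\rfloor+2 .
\end{equation}
For $p\geq g+8$ this is smaller than $m-1$, and Proposition \ref{lattice} applies.
\end{proof}

\section{Evaluation of the Dupont--Guichardet--Wigner classes}\label{eval}

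In this section $k$ is fixed. The constructions are those of \cite{DM}. We derive the formulas in the form needed later.

\subsection{The signed Verlinde algebra}

Let $\A_k$ be the free abelian group with basis $(e_n)_{n\in I}$. Define
\[ e_ae_b=\sum_{(a,b,c)\text{ admissible}}\sgn\langle a,b,c\rangle\,\epsilon_c\,e_c,\qquad \Omega=\sum_{n\in I}\epsilon_ne_n^2 .\]
This product is commutative and has unit $e_1$. It is associative because the signature of the space of a four-holed sphere does not depend on the pants decomposition. By \eqref{norm} and induction on $h$, the coefficient of $e_n$ in $\Omega^h$ is $\epsilon_n$ times the signature of $V(\Sigma_{h,1};n)$. Here the signature is the positive index minus the negative index.

\subsection{Four-holed spheres}

We normalize the Toledo class $\kappa$ so that it equals $c_1(E^+)=-c_1(E^-)$ on a flat Hermitian bundle $E$, split orthogonally into a positive and a negative subbundle. It is then additive for orthogonal sums, it changes sign with the form, and it vanishes for definite forms. On $PU(1,1)$ it is given, up to sign, by the hyperbolic area form divided by $4\pi$.

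Let $\overline{\mathcal M}{}^p_{0,n}$ be the moduli space of stable $n$-pointed curves of genus zero, with orbifold order $p$ along the boundary. The fundamental group of $\overline{\mathcal M}{}^p_{0,4}$ is
\[ \Delta=\langle\alpha,\beta,\gamma\mid\alpha^p=\beta^p=\gamma^p=\alpha\beta\gamma=1\rangle .\]
Let $[\Delta]\in H_2(\Delta,\Q)$ be the orbifold fundamental class. Write the lantern relation in a four-holed sphere as $T_1T_2T_3=T_\partial$, where $T_\partial$ is the product of the boundary twists. The assignment
\begin{equation}\label{lantern}
(\alpha,\beta,\gamma)\mapsto(T_1,\,T_2,\,T_3T_\partial^{-1})
\end{equation}
gives an action of $\Delta$ on $V(\Sigma_{0,4};n_1,\ldots,n_4)$. For this action set
\[ \tau_k(e_{n_1},\ldots,e_{n_4})=p\,\langle\kappa,[\Delta]\rangle\in\Q .\]
This defines a four-linear form $\tau=\tau_k$ on $\A_k$. It is symmetric, since permutations of the marked points act holomorphically on $\overline{\mathcal M}{}^p_{0,4}$. It also satisfies
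\begin{gather}
\tau(1,y_2,y_3,y_4)=0,\label{unit}\\
\tau(y_1y_2,y_3,y_4,y_5)+\tau(y_1,y_2,y_3y_4,y_5)=\tau(y_1y_3,y_2,y_4,y_5)+\tau(y_1,y_3,y_2y_4,y_5).\label{keel}
\end{gather}

These identities are part of the cohomological field theory of \cite{DM}, and we recall why they hold. In \eqref{unit} the spaces involved have dimension at most one. For \eqref{keel}, take five basis elements and the Toledo class of the corresponding representation of $\pi_1(\overline{\mathcal M}{}^p_{0,5})$. By the cutting rule, the four terms are, up to a common factor, its degrees on the boundary curves $D_{12},D_{34},D_{13},D_{24}$. The cycles $D_{12}+D_{34}$ and $D_{13}+D_{24}$ are homologous, since both are fibers of the map that forgets the fifth point.

Put
\[ F_k(h)=\tau_k(\Omega,\Omega,\Omega^h,\Omega^{g-2-h}),\qquad 0\leq h\leq g-2 .\]

\begin{lemma}\label{detect}
Let $J\subset\{2,\ldots,m\}$. If the vectors $F_k\in\Q^{g-1}$, $k\in J$, are linearly independent over $\Q$, then the classes $\kappa_k$, $k\in J$, are linearly independent over $\R$.
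\end{lemma}
\begin{proof}
The entries with $h=0$ and $h=g-2$ vanish by \eqref{unit}. For any other $h$, take a four-holed sphere in $\Sigma_g$ whose complement has four components, of genera $(g_1,\ldots,g_4)=(1,1,h,g-2-h)$. Then \eqref{lantern} defines a homomorphism $\Delta\to P\Gamma_{p,g}$ which does not depend on $k$. We have
\[ V_k=\bigoplus_{n_1,\ldots,n_4}V(\Sigma_{0,4};n_1,\ldots,n_4)\otimes\bigotimes_{i=1}^4V(\Sigma_{g_i,1};n_i), \]
with weights $\prod_i[n_i]^{-1}$ on the forms, and $\Delta$ acts on the first factor only. Additivity gives $p\langle\kappa_k,[\Delta]\rangle=F_k(h)$. Rational vectors that are independent over $\Q$ are independent over $\R$.
\end{proof}

From now on $y=e_{p-2}$, and $\|j\|$ is the distance from an integer $j$ to $p\Z$.

\begin{lemma}\label{triangle}
We have $\tau_k(y,y,e_n,e_{n'})=0$ for $n\neq n'$, and
\[ t_{n,k}:=\tau_k(y,y,e_n,e_n)=\pm\max(k-\|nk\|,\,0). \]
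\end{lemma}
\begin{proof}
The labels $c$ with $(p-2,n,c)$ admissible are $p-1-n$ and, if $n>1$, $p+1-n$. Unless $n=n'>1$, the space therefore has dimension at most one, and the claim holds.

Let $n=n'>1$ and $l=\|nk\|$. The two basis vectors have signs $\epsilon_{p-1-n}$ and $\epsilon_{p+1-n}$. Their product is the sign of
\[ \sin\frac{\pi(n+1)k}{p}\,\sin\frac{\pi(n-1)k}{p}=\sin^2\frac{\pi l}{p}-\sin^2\frac{\pi k}{p}. \]
So the space is definite unless $l<k$, which we now assume.

Two of the three twists have eigenvalue ratio $e^{\pm2\pi il/p}$. The remaining one has labels $1$ and $3$, and ratio $e^{\pm4\pi ik/p}$. They act on the hyperbolic plane as rotations with trivial product. They have no common fixed point, because $\pm l\pm l\pm2k\not\equiv0\pmod p$. Hence their centers form a triangle, and they rotate in the same direction through twice its angles. Since the angle sum is less than $\pi$, the angles are $\pi l/p$, $\pi l/p$ and $\pi j/p$, with $j\in\{2k,p-2k\}$.

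To find $j$, multiply the three matrices by $p$-th roots of unity so that they have determinant one. They still have order $p$. Their product is a scalar whose order divides both $2$ and $p$, so it is $1$. On the other hand, for a hyperbolic triangle with angles $\vartheta_i$, the lifts of the three rotations to $SU(1,1)$ with traces $2\cos\vartheta_i$ have product $-1$. The lifts of order $p$ differ from these by the signs $(-1)^l$, $(-1)^l$ and $(-1)^j$. Thus $j$ is odd, and $j=p-2k$.

The triangle has area $2\pi(k-l)/p$. The class $[\Delta]$ is represented by two copies of it, so $\langle\kappa,[\Delta]\rangle=\pm(k-l)/p$.
\end{proof}

\section{Arithmetic properties of the signed Verlinde algebras}\label{arith}

\subsection{Reduction modulo $2$ and modulo $4$}

Fix $\xi\in\overline\F_2$ of order $p$, and put $x_a=\xi^a+\xi^{-a}$ for $a\in\Z/p$. Fractions in indices are taken modulo $p$. We have $x_0=0$ and
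\[ x_ax_b=x_{a+b}+x_{a-b},\qquad x_{2a}=x_a^2,\qquad x_a=x_b\iff a=\pm b .\]
For $a\neq0$ we also have $x_a\notin\{0,1\}$ and $\sum_{n\in I}x_{an}=1$.

The ring $\A_k/2\A_k$ does not depend on $k$, since it is the reduction of the ordinary Verlinde ring. The usual characters of that ring reduce to the characters
\[ e_n\mapsto x_{an}/x_a,\qquad a\in(\Z/p)^*/\pm1 .\]
These send $y$ to $x_a$, so they are distinct.

Let $W$ be the ring of Witt vectors of $\overline\F_2$. It is a complete discrete valuation ring of characteristic zero with $W/2W=\overline\F_2$. Lifting idempotents gives $\A_k\otimes W\cong W^m$. We denote the characters of this algebra by $\chi_a=\chi_{a,k}$ and its primitive idempotents by $\pi_a=\pi_{a,k}$, and we put $\mu_a=\mu_{a,k}=\chi_{a,k}(\Omega)$. The sum $\sum_{n\in I}x_{an}x_{bn}$ equals $1$ for $b=\pm a$ and $0$ otherwise. It follows that
\begin{equation}\label{mod2}
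\pi_a\equiv x_a\sum_{n\in I}x_{an}e_n,\qquad \mu_a\equiv x_a^{-2}\pmod2 .
\end{equation}

\begin{proposition}\label{mod4}
For $a\neq0$ and $1\leq k\leq m$,
\[ \frac{\mu_{a,k}}{\mu_{2a,k}}\equiv\frac{\mu_{a,1}}{\mu_{2a,1}}\left(1+2\Big(\frac1{x_a}+\frac1{x_{a/k}}\Big)^2\right)\pmod4 .\]
In particular, for fixed $a$ these $m$ ratios are pairwise distinct.
\end{proposition}
\begin{proof}
Elements of $W$ that agree modulo $2$ have the same square modulo $4$. Hence
\[ \mu_{a,k}=\sum_{n\in I}\epsilon_n\chi_{a,k}(e_n)^2\equiv\sum_{n\in I}\epsilon_n\chi_{a,1}(e_n)^2\pmod4, \]
where the signs $\epsilon_n$ are those attached to $k$. The signs attached to $1$ are all positive. With \eqref{mod2} we obtain
\[ \mu_{a,k}\equiv\mu_{a,1}(1+2Z_a^2)\pmod4,\qquad Z_a=\sum_{\epsilon_n=-1}x_{an}\in\overline\F_2 .\]

For $j\in(\Z/p)^*$ let $\sigma(j)=\sgn\sin(\pi\tilde\jmath/p)$, where $\tilde\jmath$ is any odd integer representing $j$. Then $\sigma$ is an odd function, and it equals $-1$ exactly at $2,4,\ldots,p-1$. Let $k^*$ be the odd one of $k$ and $p-k$. The even function $\sigma(j)\sigma(jk^*)$ takes the value $\epsilon_n$ at $j=n\in I$. Since we work in characteristic two,
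\[ Z_a=\sum_{\sigma(j)\sigma(jk^*)=-1}\xi^{aj}=E(a)+E(a/k^*),\qquad E(c)=\sum_{\sigma(j)=-1}\xi^{cj}=\frac{\xi^c}{1+\xi^c}. \]
Finally $E(c)+E(2c)=\xi^c/(1+\xi^c)^2=1/x_c$. So $Z_a+Z_{2a}=1/x_a+1/x_{a/k}$, which gives the congruence. The elements $x_{a/k}$, $1\leq k\leq m$, are distinct.
\end{proof}

We extend $\tau_k$ linearly to the fraction field of $W$.

\begin{proposition}\label{expansion}
There are elements $R_{ab}=R_{ba}\in W$, depending on $k$, such that
\[ \tau_k(y_1,y_2,y_3,y_4)=\sum_{\{a,b\}}R_{ab}\prod_{i=1}^4\big(\chi_a(y_i)-\chi_b(y_i)\big). \]
The sum is over unordered pairs of distinct elements of $(\Z/p)^*/\pm1$. If $k\geq2$, then $R_{a,2a}$ is a unit for every $a$.
\end{proposition}
\begin{proof}
For distinct $a,b,c$, relation \eqref{keel} applied to $(\pi_a,\pi_a,\pi_b,\pi_c,y_5)$ gives $\tau(\pi_a,\pi_b,\pi_c,y_5)=0$. Put $R_{ab}=\tau(\pi_a,\pi_a,\pi_b,\pi_b)$. From \eqref{unit} and $\sum_c\pi_c=1$ we get
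\[ \tau(\pi_a,\pi_a,\pi_a,\pi_b)=-R_{ab},\qquad \tau(\pi_a,\pi_a,\pi_a,\pi_a)=\sum_{b\neq a}R_{ab}. \]
This proves the formula on idempotents, and hence in general. In particular, for $a\ne b$,
\begin{equation}\label{Rt}
\tau(y,y,\pi_a,\pi_b)=-R_{ab}\big(\chi_a(y)-\chi_b(y)\big)^2 .
\end{equation}
The left side lies in $W$ by Lemma \ref{triangle}, and $\chi_a(y)-\chi_b(y)\equiv x_a+x_b$ is a unit. So $R_{ab}\in W$.

By \eqref{mod2}, the left side of \eqref{Rt} reduces modulo $2$ to $x_ax_b\,(T(a+b)+T(a-b))$, where for $c\neq0$
\[ T(c)=\sum_{n\in I}t_{n,k}\,x_{cn}=\sum_{l=1}^{k-1}(k-l)\,x_{cl/k}=k+\frac{x_c}{x_{c/k}} .\]
The last equality is the Fej\'er identity
\[ \sum_{|l|<k}(k-|l|)X^l=\frac{X^k-2+X^{-k}}{X-2+X^{-1}} \]
at $X=\xi^{c/k}$. Take $b=2a$ and use $x_{3c}=x_c(x_c^2+1)$. We find
\[ T(3a)+T(a)=\frac{x_a\,(x_a+x_{a/k})^2}{x_{3a/k}}, \]
which is nonzero for $2\leq k\leq m$.
\end{proof}

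\subsection{Linear independence for good primes}

\begin{definition}\label{good}
A prime $p\geq5$ is \emph{good} if there is $a\in(\Z/p)^*$ such that every solution $c,d\in(\Z/p)^*$ of $x_ax_c=x_d$ has $c=\pm a$. We let $\mathcal P$ be the set of good primes.
\end{definition}

A solution with $c\neq\pm a$ gives a relation $x_{a+c}+x_{a-c}+x_d=0$ among three nonzero terms. If $2$ generates $(\Z/p)^*/\pm1$, then $x_1$ has degree $m$ over $\F_2$. The $m$ elements $x_a$ span the field $\F_2(x_1)$, so they are linearly independent, and $p$ is good. Not every prime is good. For $p=31$ the elements $1/x_a$ are the nonzero elements of trace zero in $\F_{32}$, and every nontrivial ratio occurs seven times.

\begin{proposition}\label{indep}
Let $p$ be good, $J\subset\{2,\ldots,m\}$ and $g\geq|J|\,m(m-1)+2$. Then the classes $\kappa_k$, $k\in J$, are linearly independent.
\end{proposition}
\begin{proof}
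Proposition \ref{expansion} gives
\[ F_k(h)=C_k-\sum_{c\neq d}R_{cd}\,(\mu_{c,k}-\mu_{d,k})^2\,\mu_{d,k}^{\,g-2}\Big(\frac{\mu_{c,k}}{\mu_{d,k}}\Big)^h, \]
where the sum is over ordered pairs and $C_k$ does not depend on $h$. Suppose that $\sum_{k\in J}\lambda_kF_k=0$ with $\lambda_k\in\Q$. This is an exponential sum with at most $|J|m(m-1)+1\leq g-1$ distinct nonzero bases, and it vanishes at $g-1$ consecutive integers. By the Vandermonde determinant, the total coefficient of each base is zero.

Take $a$ as in Definition \ref{good}, and let $k\in J$. The base $\mu_{a,k}/\mu_{2a,k}$ reduces to $x_a^2\neq1$ modulo $2$. Suppose that it equals $\mu_{c,k'}/\mu_{d,k'}$. Reduction modulo $2$ gives $x_ax_c=x_d$, so $c=\pm a$ and $d=\pm2a$. Proposition \ref{mod4} then gives $k'=k$. This base therefore occurs only once, and
\[ \lambda_k\,R_{a,2a}\,(\mu_{a,k}-\mu_{2a,k})^2\,\mu_{2a,k}^{\,g-2}=0 .\]
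All factors other than $\lambda_k$ are units, by Proposition \ref{expansion} and \eqref{mod2}. Hence $\lambda_k=0$, and we conclude with Lemma \ref{detect}.
\end{proof}

\subsection{Proof of Theorem \ref{all}}

For $2\leq k\leq m$ let $u(k)=\lfloor p/2k\rfloor=\lfloor m/k\rfloor$. The function $\lfloor m/k\rfloor$ takes $\lfloor\sqrt{4m+1}\rfloor-1$ values on $\{1,\ldots,m\}$, and it takes the value $m$ only at $k=1$. So $u$ is injective on some set $J\subset\{2,\ldots,m\}$ with $\lfloor\sqrt{2p-1}\rfloor-2$ elements.

Let $u=u(k)$, so that $2uk<p<(2u+2)k$. For odd $n<2u+1$ we have $k\leq nk<p-k$, while $|(2u+1)k-p|<k$. Lemma \ref{triangle} gives
\begin{equation}\label{first}
t_{n,k}=0\quad(n<2u+1),\qquad t_{2u+1,k}\equiv k+(2u+1)k+p\equiv1\pmod2 .
\end{equation}

The vectors $F_k$ are $2$-integral by Proposition \ref{expansion}. By Lemma \ref{detect} and \eqref{five}, it suffices to show that those with $k\in J$ are independent modulo $2$. We work modulo $2$ for the rest of the proof.

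By \eqref{mod2}, $\Omega=y^{-2}$, and the order of this element divides $N=2^f-1$. Define the $N$-periodic function
\[ G_k(i)=\tau_k(y,y,\Omega^i,\Omega^{g+1-i}),\qquad i\in\Z .\]
Since $(x_a+x_b)^2=(\mu_a+\mu_b)/(\mu_a\mu_b)$, Proposition \ref{expansion} and \eqref{Rt} give
\begin{align*}
F_k(h)&=\sum_{\{a,b\}}\tau_k(y,y,\pi_a,\pi_b)\,\mu_a\mu_b(\mu_a+\mu_b)(\mu_a^h+\mu_b^h)(\mu_a^{g-2-h}+\mu_b^{g-2-h})\\
&=G_k(1)+G_k(2)+G_k(h+1)+G_k(h+2).
\end{align*}
In the second line the terms with $a=b$ occur four times and cancel.

Suppose that $\sum_{k\in J'}F_k=0$ for a nonempty $J'\subset J$, and put $G=\sum_{k\in J'}G_k$. Since $g-1\geq N$, the difference $G(i+1)-G(i)$ is constant on $\Z$. As the period $N$ is odd, this constant is zero. Moreover $G(0)=0$ by \eqref{unit}. Hence $G=0$.

Let $u$ be the least value of $u(k)$ on $J'$, and put $v=2^\nu-1-u$. We have $2u+1\leq(p+1)/2\leq2^\nu$, so $u\leq v$. The congruence imposed on $g$ gives $G_k(-u)=\tau_k(y,y,y^{2u},y^{2v})$. Expanding $x_a^{2w+1}$ shows that, for $0\leq w<p$,
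\[ y^{2w}=\sum_{j=0}^w\binom{2w+1}{w-j}e_{2j+1},\qquad\text{where } e_p=0 \text{ and } e_{2p-n}=e_n .\]
Thus $y^{2u}$ is $e_{2u+1}$ plus terms with smaller labels. By \eqref{first}, $G(-u)$ equals the coefficient of $e_{2u+1}$ in $y^{2v}$. Since $2^\nu<p$, we have $2v+1<2p-(2u+1)$, so only $j=u$ contributes to this coefficient. Therefore
\[ G(-u)=\binom{2v+1}{v-u}=\binom{2^{\nu+1}-2u-1}{2^\nu}. \]
This is odd by Lucas's theorem, because $2^\nu\leq2^{\nu+1}-2u-1<2^{\nu+1}$. This contradicts $G=0$. \qed

\section{Density of the good primes}\label{density}

Recall that $f=[\F_2(\xi):\F_2]$ is the order of $2$ modulo $p$.

\begin{proposition}\label{large}
For every $\delta>0$, all sufficiently large primes with $f\geq p^{1/2+\delta}$ are good.
\end{proposition}

We will show that a prime which is not good gives many short linear relations among the powers of $\xi$, and that these relations force $f$ to be small. In the next two subsections $\delta$ is fixed and $f\geq p^{1/2+\delta}$.

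\subsection{Torsion points on two families of curves}

For $S\subset\Z/p$ let $\rk S$ be the dimension of the $\F_2$-span of $\{\xi^s:s\in S\}$. Then $\rk(S+S')\leq\rk S\cdot\rk S'$. The Frobenius map shows that $\rk(\lambda S)=\rk S$ for every $\lambda$ in the subgroup $\langle2\rangle\subset(\Z/p)^*$. Any $f$ consecutive powers of $\xi$ are independent, so averaging over intervals of length $f$ gives
\begin{equation}\label{rank}
\rk S\geq f|S|/p .
\end{equation}

\begin{lemma}\label{growth}
Fix $b\geq4$. If $p$ is large enough, then every $B\subset\Z/p$ with $|B|=b$ satisfies $\rk B>(b/2)^{(1+\delta)/2}$.
\end{lemma}
\begin{proof}
By the Gauss sum estimate, the sum of a nontrivial additive character over $\langle2\rangle$ has modulus at most $\sqrt p$. For $z\neq0$, Parseval's identity then gives
\[ \frac1f\sum_{\lambda\in\langle2\rangle}|S\cap(S+\lambda z)|\leq\frac{|S|^2}{p}+\frac{\sqrt p}{f}|S| .\]
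For large $p$ and $|S|\leq p/2b$, the right side is at most $|S|/b$. By inclusion and exclusion, some $\lambda\in\langle2\rangle$ then satisfies
\[ |S+\lambda B|\geq b|S|-\binom b2\frac{|S|}{b}\geq\frac b2|S| .\]
Start from $S=\{0\}$ and repeat this step until $|S|>p/2b$. The number $n$ of steps satisfies $(b/2)^n\leq p$. If the lemma failed for $B$, then \eqref{rank} would give
\[ f/2b\leq\rk S\leq(\rk B)^n\leq p^{(1+\delta)/2}, \]
which is false for large $p$.
\end{proof}

\begin{lemma}\label{curves}
There is $K=K(\delta)$ such that, for large $p$ and all $\theta\in\overline\F_2\setminus\{0,1\}$, each of the equations
\[ x_v=x_u+\theta,\qquad x_v=\theta x_u \]
has at most $K$ solutions $(u,v)\in(\Z/p)^2$.
\end{lemma}
\begin{proof}
Choose an integer $n>1/\delta$, and then $L\geq2$ so large that
\[ nL(6L)^n\leq(L^{2n}/2)^{(1+\delta)/2}. \]
Put $K=(2L)^{2n+1}$. Write the equation under consideration as $x_v=\alpha x_u+\beta$, and suppose that it has more than $K$ solutions.

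We first claim that a line $iu+jv=z$, with integers $|i|,|j|<L$ not both zero, contains at most $2L$ solutions. Parametrize the line by $(u_0+jt,v_0-it)$. At a solution, $\xi^t$ is a root of
\[ \xi^{v_0}X^{-i}+\xi^{-v_0}X^{i}+\alpha\big(\xi^{u_0}X^{j}+\xi^{-u_0}X^{-j}\big)+\beta .\]
This Laurent polynomial could vanish identically only if $|i|=|j|$, $\beta=0$ and $\alpha^2=1$, which is excluded. The claim follows.

We can therefore choose solutions $(u_1,v_1),\ldots,(u_n,v_n)$ one at a time so that
\[ B_s=\Big\{\sum_{l=1}^s(i_lu_l+j_lv_l):0\leq i_l,j_l<L\Big\} \]
has $L^{2s}$ elements for each $s\leq n$. Indeed, after $s<n$ steps we need only avoid the lines above with $z\in B_s-B_s$. There are at most $(2L)^{2s+2}$ of them, and together they contain at most $K$ solutions.

Since $\xi^{2v}=x_v\xi^v+1$, each $\xi^{jv}$ with $0\leq j<L$ lies in the $\F_2$-span of the elements $x_v^r\xi^{\varepsilon v}$ with $0\leq r<L$ and $\varepsilon\in\{0,1\}$. At a solution we may substitute $x_v=\alpha x_u+\beta$. So for $0\leq i,j<L$, the element $\xi^{iu+jv}$ lies in the span of
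\[ \theta^r\xi^{i'u+\varepsilon v},\qquad 0\leq r<L,\quad -L<i'<2L,\quad \varepsilon\in\{0,1\}. \]
Multiplying $n$ such expressions, we get $\rk B_n\leq nL(6L)^n$. This contradicts Lemma \ref{growth} with $b=L^{2n}$.
\end{proof}

\subsection{Proof of Proposition \ref{large}}

We use the bound for binary linear locally correctable codes with an odd number of queries, in the case of five queries.

\begin{theorem}[{Alrabiah--Guruswami \cite[Theorem 1.3]{AG}}]\label{lcc}
Let $v_1,\ldots,v_n$ span an $\F_2$-vector space of dimension $d$. Suppose that for each $i$ there are at least $\eta n$ pairwise disjoint five-element sets $D\subset\{1,\ldots,n\}$ with $v_i=\sum_{j\in D}v_j$. Then $d\leq C(\eta)\sqrt n\,(\log n)^3$.
\end{theorem}

Suppose that $p$ is large and not good. For each $a\neq0$ choose $c\notin\{0,\pm a\}$ and $w\neq0$ with $x_ax_c=x_w$. Put $u=a+c$ and $v=a-c$. The triple $(u,v,w)$ determines $a$, and
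\[ x_u+x_v+x_w=0 .\]
The three terms are nonzero, so they are pairwise distinct. Hence $\pm u,\pm v,\pm w$ are six distinct residues. Multiplying the relation by $\xi^u$ gives
\[ 1=\sum_{z\in D_a}\xi^z,\qquad D_a=\{2u,\;u+v,\;u-v,\;u+w,\;u-w\}, \]
where $D_a$ consists of five distinct nonzero residues.

We claim that a given $z\neq0$ belongs to $D_a$ for at most $5K$ values of $a$. Put $\theta=x_{z/2}\notin\{0,1\}$. The relation takes the following forms:
\[
\begin{array}{ll}
x_w=x_v+\theta & \text{if } z=2u,\\[2pt]
x_w=\theta\,x_{(u\mp v)/2} & \text{if } z=u\pm v,\\[2pt]
x_v=\theta\,x_{(u\mp w)/2} & \text{if } z=u\pm w.
\end{array}
\]
In each of these five cases, $z$ and the two indices in the equation determine $(u,v,w)$. The claim follows from Lemma \ref{curves}.

A greedy choice now gives at least $(p-1)/25K$ pairwise disjoint sets $D_a$. Their translates by $i$ give as many disjoint representations of $\xi^i$. Theorem \ref{lcc}, applied to the vectors $\xi^i\in\F_2(\xi)$, yields $f\leq C\sqrt p\,(\log p)^3$, where $C$ depends only on $\delta$. For large $p$ this contradicts $f\geq p^{1/2+\delta}$. \qed

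\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{large}, there is a decreasing function $\varepsilon(p)$ tending to $0$ such that $f<p^{1/2+\varepsilon(p)}$ for every prime $p\geq5$ that is not good. Erd\H{o}s and Murty \cite{EM} proved that, for any function $\varepsilon(p)\to0$, the inequality $f\geq p^{1/2+\varepsilon(p)}$ holds for all but $o(x/\log x)$ primes $p\leq x$. So $\mathcal P$ has density one. We saw after Definition \ref{good} that it contains the primes for which $2$ generates $(\Z/p)^*/\pm1$.

For $p\in\mathcal P$, apply Proposition \ref{indep} with $J=\{2,\ldots,m\}$, noting that $m(m-1)^2=(p-1)(p-3)^2/8$. This gives the independence of $\kappa_2,\ldots,\kappa_m$. The remaining assertions follow from Lemma \ref{count} and \eqref{five}. \qed

\end{document}
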